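\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\bm w}
\newcommand{\bb}{\bm b}
\newcommand{\cc}{\bm c}
\newcommand{\ff}{\bm f}
\newcommand{\F}{\bm F}
\newcommand{\W}{\bm W}
\newcommand{\A}{\bm A}
\newcommand{\Lm}{L^2_{\rm m}}
\allowdisplaybreaks

\begin{document}

\title[Planar MHD system without heat conductivity]{Planar MHD system without heat conductivity: global well-posedness for arbitrary mass and large time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem to the planar magnetohydrodynamics (MHD) system with constant viscosity and resistivity and zero heat conductivity. A unique global strong solution is shown to exist for every bounded nonnegative initial density that is not identically zero, and for all large data whose $L^2$ norms are bounded on the intervals of unit mass. The mass and the energy may be infinite, the data need not have limits at infinity, and the pressure may be discontinuous. The result is false if unit mass is replaced by unit length. For finite mass and energy, we also obtain estimates that are uniform in time and determine the large time behavior: the magnetic energy tends to zero, the longitudinal velocity converges to a nondecreasing profile, and along almost every particle path the pressure either vanishes identically or behaves like $\lambda/t$, where $\lambda$ is the longitudinal viscosity.
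\end{abstract}

\maketitle

\section{Introduction}
\subsection{The planar MHD system}
A conducting ideal gas whose state depends on one spatial variable $x$, and which does not conduct heat, is governed by
\begin{equation}\label{euler}
\begin{cases}
\tilde\rho_t+(\tilde\rho\tilde u)_x=0,\\
(\tilde\rho\tilde u)_t+\big(\tilde\rho\tilde u^2+\tilde P+\frac1{8\pi}|\tilde{\bm h}|^2\big)_x=\lambda\tilde u_{xx},\\
(\tilde\rho\tilde{\w})_t+(\tilde\rho\tilde u\tilde{\w})_x-\frac1{4\pi}\tilde{\bm h}_x=\mu\tilde{\w}_{xx},\\
\tilde{\bm h}_t+(\tilde u\tilde{\bm h})_x-\tilde{\w}_x=\nu\tilde{\bm h}_{xx},\\
\tilde P_t+\tilde u\tilde P_x+\gamma\tilde P\tilde u_x=(\gamma-1)\big(\lambda\tilde u_x^2+\mu|\tilde{\w}_x|^2+\frac\nu{4\pi}|\tilde{\bm h}_x|^2\big).
\end{cases}
\end{equation}
Here $\tilde\rho\ge0$ is the density, $\tilde P\ge0$ the pressure, $\tilde u\in\R$ and $\tilde{\w}\in\R^2$ the longitudinal and transverse velocities, and $\tilde{\bm h}\in\R^2$ the transverse magnetic field. The constants satisfy $\lambda,\mu,\nu>0$ and $\gamma>1$.

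With heat conduction, the large data theory goes back to Kazhikhov--Shelukhin \cite{KS} and Kazhikhov \cite{K} for the Navier--Stokes equations. For the planar MHD system, global strong solutions were obtained by Chen--Wang \cite{CW}, by Fan--Huang--Li \cite{FHL} on a bounded interval with vacuum, and by L\"u--Shi--Xiong \cite{LSX} on unbounded domains with constant coefficients. Convergence to a constant state on unbounded domains was recently proved by Li--Liu \cite{LiLiu} and Li--Wang \cite{LiWang} for several classes of coefficients. These results on unbounded domains concern perturbations of a non-vacuum state.

Without heat conduction, global well-posedness with vacuum was established for the Navier--Stokes equations by Li--Xin \cite{LX} and Li \cite{L}, and for the non-resistive planar MHD system by Li--Li \cite{LL1}; see Li--Li--Liu--Zhong \cite{LLLZ} for the boundedness of the entropy. The work closest to ours is Li--Li \cite{LL2}, where (\ref{euler}) is solved globally under the assumptions
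\begin{equation}\label{old}
\rho_0\in L^1\cap L^\infty,\quad P_0\in L^1,\quad(\sqrt{\rho_0}u_0,\sqrt{\rho_0}\w_0,u_0',\w_0',P_0')\in L^2,\quad\bm h_0\in H^1.
\end{equation}
The global results for the Cauchy problem in \cite{LX,LL1,LLLZ,LL2} all require finite mass and finite energy, which are used to bound the density from above. Moreover, the estimates in \cite{LL2} grow with time, and the large time behavior is left open there.

This paper has two aims. The first is to remove both finiteness assumptions, with no restriction on the size or location of the vacuum. The second is to determine the large time behavior of all the solutions in \cite{LL2}. To our knowledge, both results are new even for the Navier--Stokes equations without heat conduction.

\subsection{Reformulation in Lagrangian coordinates and main results}
As in \cite{LX,LL2}, let $x=\eta(y,t)$ be the flow map of $\tilde u$, with $\eta(y,0)=y$, and let $J=\eta_y$. Set $\beta=1/\sqrt{4\pi}$ and
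$$(\rho,u,\w,\bb,P)(y,t)=(\tilde\rho,\tilde u,\tilde{\w},\beta\tilde{\bm h},\tilde P)(\eta(y,t),t),$$
so that $\rho=\rho_0/J$. From now on, the subscript $t$ denotes the derivative at fixed $y$, and we abbreviate
$$v_x:=v_y/J,\qquad dx:=J\,dy.$$
Denote
\begin{gather*}
B=\tfrac12|\bb|^2,\qquad G=\lambda u_x-P-B,\qquad\F=\mu\w_x+\beta\bb,\\
Q_\perp=\mu|\w_x|^2+\nu|\bb_x|^2,\qquad Q=\lambda u_x^2+Q_\perp.
\end{gather*}
The quantities $G$ and $\F$ are the effective viscous fluxes used in \cite{LX,LL1,LL2}. System (\ref{euler}) becomes
\begin{equation}\label{mhd}
\begin{cases}
J_t=u_y,\qquad\rho_0u_t=G_y,\qquad\rho_0\w_t=\F_y,\\
\bb_t+u_x\bb=\beta\w_x+\nu\bb_{xx},\\
P_t+\gamma u_xP=(\gamma-1)Q,
\end{cases}
\end{equation}
and the initial condition is
\begin{equation}\label{ini}
(J,\sqrt{\rho_0}u,\sqrt{\rho_0}\w,\bb,P)|_{t=0}=(1,\sqrt{\rho_0}u_0,\sqrt{\rho_0}\w_0,\bb_0,P_0).
\end{equation}
The expression $\sqrt{\rho_0}u_t$ stands for $(\sqrt{\rho_0}u)_t$, and likewise for $\w$.

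The \emph{mass} of an interval $I$ is $\int_I\rho_0dy$. With the suprema taken over all intervals $I$, bounded or not, of mass at most one, define
$$\|v\|_{\Lm}=\sup_I\|v\|_{L^2(I,dy)},\qquad|v|_{p,q}=\sup_I\|v\|_{L^p(0,T;L^q(I,dx))}.$$
The space $\Lm$ always contains $L^2(\R)$, and equals it if $\rho_0\in L^1$. For bounded $\rho_0$, it is the uniformly local space $L^2_{\rm uloc}$ if $\inf_y\int_y^{y+\ell}\rho_0>0$ for some $\ell$. We also write $\|v\|_q$ for the norm of $L^q(\R,dx)$ and $\|v\|_{p,q}$ for that of $L^p(0,T;L^q(\R,dx))$.

Fix any constants $\bar P\ge0$ and $\bar{\bb}\in\R^2$.

\begin{definition}\label{def}
We call $(J,u,\w,\bb,P)$ a strong solution on $\R\times(0,T)$ if it satisfies (\ref{mhd}) and (\ref{ini}), $J>0$, $P\ge0$, the functions $J$, $1/J$, $P$ are bounded, and
$$|(\sqrt\rho u,\sqrt\rho\w,u_x,\w_x,\bb-\bar{\bb},\bb_x,P-\bar P)|_{\infty,2}+|(\sqrt\rho u_t,\sqrt\rho\w_t,\bb_t,\bb_{xx})|_{2,2}<\infty.$$
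It is called global if this holds for every finite $T$.
\end{definition}

We always take the representatives that are weakly continuous in time. Our main results are the following two theorems.

\begin{theorem}\label{thm1}
Let $0\le\rho_0\le\bar\rho<\infty$ with $\rho_0\not\equiv0$, let $0\le P_0\in L^\infty$, and suppose that
\begin{equation}\label{data}
N_0:=\|(\sqrt{\rho_0}u_0,\sqrt{\rho_0}\w_0,u_0',\w_0',\bb_0-\bar{\bb},\bb_0',P_0-\bar P)\|_{\Lm}<\infty.
\end{equation}
Then (\ref{mhd})--(\ref{ini}) has a global strong solution, and strong solutions are unique on each $\R\times(0,T)$. If moreover $P_0'\in\Lm$, then $|(J_y,P_y)|_{\infty,2}$ and $|(u_{yy},\w_{yy},\bb_{yy})|_{2,2}$ are finite for every $T$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume in addition to (\ref{data}) and the other hypotheses for existence that $\rho_0,P_0\in L^1$, $\bar P=0$, and $\bar{\bb}=0$. Set $M=\int\rho_0dy$ and $\bar{\w}=M^{-1}\int\rho_0\w_0dy$. Then the following hold.

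(i) The solution obeys the uniform estimate
\begin{multline*}
\sup_{t\ge0}\big(\|(u_x,\w_x,\bb_x)\|_2+\|(1/J,P,\bb)\|_\infty\big)\\
+\int_0^\infty\|(G,\w_x,\bb_x,\sqrt\rho u_t,\sqrt\rho\w_t,\bb_{xx})\|_2^2dt<\infty.
\end{multline*}

(ii) There is a bounded, nondecreasing, absolutely continuous function $u_\infty(y)$ such that, as $t\to\infty$,
$$\big\|\big(\sqrt\rho(u-u_\infty),\sqrt\rho(\w-\bar{\w}),\bb,u_x,\w_x,\bb_x\big)\big\|_2+\|(P,\bb)\|_\infty\to0.$$

(iii) As $t\to\infty$, $JP\to\lambda u_\infty'$ in $L^1(\R,dy)$ and a.e., and $J/t\to u_\infty'$ a.e. For a.e.\ $y$, either $P(y,\cdot)\equiv0$, or $u_\infty'(y)>0$ and
$$\lim_{t\to\infty}tP(y,t)=\lambda.$$
\end{theorem}

The main difficulty in Theorem \ref{thm1} is to control the local energy, whose flux is superlinear. We estimate a relative entropy on blocks of mass of order $N$. As long as it is $O(N)$, half of the mass in each unit cell moves a distance $O(\sqrt N)$. Together with the entropy dissipation, this makes the flux through the ends of a block $O(N^{1-\frac1{4\gamma}})$, however the mass is distributed. Closing an energy estimate at a large scale is an idea familiar from infinite particle systems \cite{DF} and incompressible flows \cite{Z}. The lower bound of $J$ then follows by localizing the representation formula of \cite{KS}, in the manner of \cite{K}.

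The second ingredient is the pointwise identity
\begin{equation}\label{key}
\big(JPe^{-a\Psi}\big)_t=Je^{-a\Psi}\big[a(G+B)^2+aPB+(\gamma-1)Q_\perp\big],
\end{equation}
where $\Psi=\int_0^tG\,dt'$ and $a=(\gamma-1)/\lambda$. An integrating factor of this type was applied to the magnetic energy in \cite{LL2}. When applied to the internal energy, it leaves a nonnegative right-hand side and yields dissipation estimates that do not depend on time. For the decay of the transverse energy in Theorem \ref{thm2}, we use a variational substitute for the Fourier splitting method of Schonbek \cite{S}.

\begin{remark}
(i) Data satisfying (\ref{old}), with $\rho_0\not\equiv0$, are covered by both theorems, and by uniqueness our solution is then the one in \cite{LL2}. Theorem \ref{thm1} also covers $H^1$ perturbations of $(\bar P,\bar{\bb})$ with an arbitrary bounded density, non-decaying data, and a half line of gas adjacent to vacuum. If $\rho_0\equiv0$, any function of $t$ can be added to $u$.

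(ii) One cannot replace the intervals of unit mass by those of unit length. For every $\rho_0$, system (\ref{mhd}) has the solution
$$u=-y,\qquad\w=\bb=0,\qquad J=1-t,\qquad P=\lambda(J^{-\gamma}-J^{-1}),$$
which blows up at $t=1$. For $\rho_0=(1+y^2)^{-1}$, all the norms in (\ref{data}) and in Definition \ref{def}, with $T<1$, are finite when taken over intervals of unit length. For $\rho_0\equiv1$, the same solution shows that the condition on $\sqrt{\rho_0}u_0$ cannot be dropped.

(iii) By Theorem \ref{thm2}, the gas expands linearly, while its temperature, which is proportional to $JP/\rho_0$, does not decay. Linear expansion was found by Nagasawa \cite{N} for a heat conducting gas between stress-free boundaries. We do not obtain a rate in Theorem \ref{thm2}(ii), and we do not treat the large time behavior for infinite mass.
\end{remark}

Section \ref{sec2} contains the a priori estimates for periodic solutions without vacuum. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}, respectively.

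\section{Local well-posedness and a priori estimates}\label{sec2}
\subsection{Properties of strong solutions}
Denote
\begin{gather*}
\cc=\bb-\bar{\bb},\qquad\bar B=\tfrac12|\bar{\bb}|^2,\qquad S=G+B=\lambda u_x-P,\\
\sigma=S+\bar P,\qquad g=G+\bar P+\bar B,\qquad\ff=\F-\beta\bar{\bb}.
\end{gather*}
An interval of unit mass has length at least $1/\bar\rho$. Hence, if $I$ has unit mass or is unbounded,
\begin{equation}\label{sob}
\|v\|_{L^\infty(I)}^2\le\bar\rho\,\|1/J\|_\infty\|v\|_{L^2(I,dx)}^2+2\|v\|_{L^2(I,dx)}\|v_x\|_{L^2(I,dx)}.
\end{equation}
Since $g_x=\rho u_t$ and $\ff_x=\rho\w_t$, every strong solution therefore satisfies
\begin{equation}\label{L4}
|\bb|_{\infty,\infty}+|(g,\ff,u_x,\w_x,\bb_x)|_{4,\infty}<\infty.
\end{equation}

Integrations by parts on unbounded intervals are justified by the following fact. If $v_y,\zeta\in L^2$ and $v\zeta_y\in L^1$ on a half line, then $v\zeta\to0$ at its infinite end. Indeed, the limit exists, $v^2=O(|y|)$, and $\liminf|y|\zeta^2=0$.

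\begin{lemma}\label{lem-id}
A strong solution satisfies $\Psi_y=\rho_0(u-u_0)$ and
\begin{gather}
Je^{-\Psi/\lambda}=1+\frac1\lambda\int_0^te^{-\Psi/\lambda}J(P+B)\,dt',\label{J}\\
P_t=\frac1\lambda(S+P)\big((\gamma-1)S-P\big)+(\gamma-1)Q_\perp\le-\frac{P^2}{2\lambda}+C(S^2+Q_\perp),\label{P}
\end{gather}
with $C=C(\gamma,\lambda)$. For a constant $\Lambda\ge0$ and $p=P-\Lambda$, it also satisfies
\begin{multline}\label{keyL}
\big(Jpe^{-a\Psi}\big)_t=Je^{-a\Psi}\Big[a(S+\Lambda)^2+ap(B+\Lambda)\\
+(\gamma-1)Q_\perp-\frac{\gamma\Lambda}\lambda(S+\Lambda+p)\Big].
\end{multline}
\end{lemma}

\begin{proof}
The formula for $\Psi_y$ is the momentum equation integrated in time, and (\ref{J}) solves $\lambda J_t=J(\Psi_t+P+B)$. Inserting $\lambda u_x=S+P$ into the pressure equation gives (\ref{P}). Finally,
$$(Jp)_t=J\big[(\gamma-1)u_x(S+\Lambda)-\gamma\Lambda u_x+(\gamma-1)Q_\perp\big],$$
and $\lambda u_x(S+\Lambda)=(S+\Lambda)^2+p(\Psi_t+B+\Lambda)$. This gives (\ref{keyL}), of which (\ref{key}) is the case $\Lambda=0$.
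\end{proof}

By a \emph{mass cutoff} we mean a function $\phi(y)=\chi(\int_0^y\rho_0-m)$, where $m\in\R$ and $\chi\in C_c^\infty(-2,2)$ is fixed, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Then $|\phi_y|\le C\rho_0$, the support of $\phi$ has mass at most four, and each interval of mass at most one lies in $\{\phi=1\}$ for some $m$.

\begin{lemma}\label{lem-en}
Let $\phi$ be a mass cutoff, or let $\phi\equiv1$ if $\rho_0\in L^1$. Set
\begin{align*}
R_1&=-(\gamma-1)(u_x\sigma+Q_\perp)-u_x(B-\bar B)-\cc\cdot\bb_t+(\gamma\bar Pu_x-\bar{\bb}\cdot\bb_t),\\
\bm R_2&=\beta(\bb_t+u_x\cc).
\end{align*}
Let $(v,q,R)$ be any of the triples $(g,\lambda u,R_1)$, $(\ff,\mu\w,\bm R_2)$, $(\bb_x,\bb,0)$. Then
\begin{equation}\label{tri}
(Jv)_t=q_{ty}+JR,
\end{equation}
and, in the sense of distributions in time,
\begin{multline}\label{en}
\frac d{dt}\int\phi^2|v|^2dx+2\int\phi^2q_t\cdot v_x\,dx\\
=\int\phi^2\big(2R\cdot v-u_x|v|^2\big)dx-4\int\phi\phi_xq_t\cdot v\,dx.
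\end{multline}
In the three cases, $q_t\cdot v_x$ equals $\lambda\rho u_t^2$, $\mu\rho|\w_t|^2$, and $\bb_t\cdot\bb_{xx}$, respectively.
\end{lemma}

\begin{proof}
To get (\ref{tri}), differentiate in time the relations
$$Jg=\lambda u_y-J(P-\bar P+B-\bar B),\qquad J\ff=\mu\w_y+\beta J\cc,\qquad J\bb_x=\bb_y,$$
and use $(JP)_t=(\gamma-1)J(u_xS+Q_\perp)$. By (\ref{L4}), $|R|_{2,2}<\infty$.

Write $v^h=v(\cdot,t+h)$. Integrate (\ref{tri}) over $(t,t+h)$, multiply by $\phi^2(v^h+v)/h$, and use
$$(J^hv^h-Jv)\cdot(v^h+v)=J^h|v^h|^2-J|v|^2+(J^h-J)v\cdot v^h.$$
Integrate by parts in the term containing $(q^h-q)_y$. In the first two cases $\phi_y$ and $v_y$ both carry a factor $\rho_0$, so only the difference quotient of $\sqrt{\rho_0}q$ occurs. This quotient, and that of $\bb$ in the third case, converge in $L^2(\operatorname{supp}\phi\times(0,T'))$ for $T'<T$. Letting $h\to0$ proves (\ref{en}).
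\end{proof}

\begin{lemma}\label{lem-reg}
If $P_0'\in\Lm$, then $|(J_y,P_y)|_{\infty,2}+|(u_{yy},\w_{yy},\bb_{yy})|_{2,2}$ is bounded in terms of $T$, $\|P_0'\|_{\Lm}$, and the norms in Definition \ref{def}.
\end{lemma}

\begin{proof}
The norms $|(S,\w_x,\bb_x)|_{2,\infty}$ and $|(S,\w_x,\bb_x)_y|_{2,2}$ are finite. Taking difference quotients in $y$ in the equality in (\ref{P}) yields
$$|P_{yt}|\le C\big(1+|(S,\w_x,\bb_x)|\big)\big(|P_y|+|(S,\w_x,\bb_x)_y|\big),$$
so the Gr\"onwall inequality bounds $|P_y|_{\infty,2}$. The other bounds follow from $\lambda J_y=J\int_0^t(S+P)_ydt'$, $\lambda u_y=J(S+P)$, $\w_y=J\w_x$, and $\bb_y=J\bb_x$.
\end{proof}

\subsection{Periodic solutions without vacuum}
The next lemma is standard; compare \cite[Proposition 3.1]{LX}.

\begin{lemma}\label{lem-loc}
Let $\rho_0$ be periodic and measurable with $0<\inf\rho_0\le\rho_0\le\bar\rho$. Let $J_0>0$, $P_0\ge0$, $u_0$, $\w_0$, $\bb_0$ be $H^1$ functions of the same period. Then (\ref{mhd}) has a unique periodic solution with these data on some interval $[0,T_0]$, with $J>0$, $P\ge0$, and
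$$(J,P)\in C([0,T_0];H^1),\qquad(u,\w,\bb)\in L^2(0,T_0;H^2)\cap H^1(0,T_0;L^2).$$
For fixed $\rho_0$, the time $T_0$ depends only on $\inf J_0$ and the $H^1$ norms of the data.
\end{lemma}

\begin{proof}
Take $(u,\w,\bb)$ in a ball of $C([0,T_0];H^1)\cap L^2(0,T_0;H^2)$, and solve the ordinary differential equations for $J$ and $P$. Then $P\ge0$ is bounded in $H^1$, and $\|J-J_0\|_{H^1}\le CT_0^{1/2}$. Write the other three equations with the principal parts
$$\rho_0\partial_t-\lambda\partial_yJ_0^{-1}\partial_y,\qquad\rho_0\partial_t-\mu\partial_yJ_0^{-1}\partial_y,\qquad J_0\partial_t-\nu\partial_yJ_0^{-1}\partial_y.$$
The remaining terms have $L^2(0,T_0;L^2)$ norms and Lipschitz constants of order $T_0^{1/2}$. By the $L^2$ maximal regularity of these operators, the solution map is a contraction for small $T_0$.
\end{proof}

For the remainder of this section, we consider such a solution with $J_0\equiv1$ on $[0,T]$, where $T$ is less than its maximal existence time. The constants $C$ depend only on $\gamma,\lambda,\mu,\nu,\bar\rho,\bar P,\bar{\bb}$ and on upper bounds for $T$, $N_0$, and $\|P_0\|_\infty$. They are independent of the period, of $\inf\rho_0$, and of $P_0'$.

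Define $y_k$ by $\int_0^{y_k}\rho_0=k$ for $k\in\mathbb Z$. The cells $I_k=[y_k,y_{k+1}]$ have lengths $\ell_k\ge1/\bar\rho$. Set
\begin{gather*}
z=\frac{1+P}{1+\bar P},\qquad\omega=z^{\frac1\gamma-1},\qquad\Phi=\frac{1+\bar P}{\gamma-1}\Big(z-1-\gamma\big(z^{\frac1\gamma}-1\big)\Big),\\
e=\tfrac12\rho(u^2+|\w|^2)+\tfrac12|\cc|^2+\Phi.
\end{gather*}
For $P\ge0$, the function $\Phi$ is comparable to $(P-\bar P)^2/(1+P)$. Consequently,
\begin{equation}\label{Phi}
|P-\bar P|\le C(\Phi+\Phi^{\frac12}),\qquad\frac{(1-\omega)^2}\omega\le C\Phi,\qquad\frac1\omega\le C(1+\Phi)^{1-\frac1\gamma}.
\end{equation}

The following lemma is the key step.

\begin{lemma}\label{lem-e}
One has $|e|_{\infty,1}+|\omega Q|_{1,1}\le C$. Moreover, there are a number $d\in[1,C]$ and points $z_k\in I_k$ such that $|\eta(z_k,t)-z_k|\le d$ for all $k\in\mathbb Z$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
\emph{Step 1. The entropy inequality.} Let $\mathcal F=ug+\w\cdot\ff+\nu\cc\cdot\bb_x$. Testing the equations with $u$, $\w$, and $J\cc$, one obtains
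$$\big(J(e-\Phi)\big)_t=\mathcal F_y-JQ+J(P-\bar P)u_x.$$
Since $(\gamma-1)\Phi'=1-\omega$, the pressure equation gives
$$(J\Phi)_t=J(\Phi-\gamma P\Phi')u_x+J(1-\omega)Q.$$
A direct calculation shows that $P-\bar P+\Phi-\gamma P\Phi'=\frac\gamma{\gamma-1}(1-\omega)$. Adding the two identities and using (\ref{Phi}), we get
\begin{equation}\label{ent}
(Je)_t+\tfrac12J\omega Q\le\mathcal F_y+C_0Je.
\end{equation}
Moreover, with $U=(u,\w,\cc)$,
\begin{equation}\label{flux}
|ue-\mathcal F|\le C|U|\big(e+e^{\frac12}+|U_x|\big),\qquad|U_x|^2\le CQ.
\end{equation}

In Steps 2--4, we regard $e$, $\omega Q$, and $U$ as functions of $(x,t)$, and the $I_k$ as \emph{fixed} intervals of the $x$-axis. For a large integer $N$, set $\Omega_k^N=\bigcup_{|j-k|\le N}I_j$ and
$$H(t)=\sup_k\Big(\sup_{t'\le t}\int_{\Omega_k^N}e(x,t')\,dx+\int_0^t\!\int_{\Omega_k^N}\omega Q\,dx\,dt'\Big).$$
By periodicity, $H$ is finite and continuous. Choose $C_1\ge1$, independent of $N$, such that $\int_{\Omega_k^{2N}}e(x,0)dx\le C_1N$ for all $k$, and put $K=6C_1e^{C_0T}$. We claim that, for large $N$,
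\begin{equation}\label{boot}
H(t_*)\le2KN\quad\Longrightarrow\quad H(t_*)\le KN\qquad(0<t_*\le T).
\end{equation}
Assume the left-hand inequality. Until (\ref{boot}) is proved, $t\le t_*$ and the constants do not depend on $N$.

\emph{Step 2. Displacement of the mass.} Put $d=1+4T\sqrt{KN}$, and take $N$ so large that $d<N/\bar\rho$. Since each cell has unit mass, the H\"older inequality gives
$$\int_{I_j}\rho_0(y)\int_0^{t_*}|u(y,t)|\,\mathbf 1_{\{\eta(y,t)\in\Omega_j^N\}}dt\,dy\le T\sqrt{2H(t_*)}\le\frac d2,$$
where $u(y,t)$ is the Lagrangian velocity. So the inner integral is at most $d$ on a set $Z_j\subset I_j$ of mass at least $\frac12$. A particle starting from $I_j$ must travel at least $N/\bar\rho$ inside $\Omega_j^N$ before leaving it. Hence
\begin{equation}\label{disp}
|\eta(y,t)-y|\le d\qquad(y\in Z_j,\ t\le t_*).
\end{equation}

\emph{Step 3. A pointwise bound of $U$.} Let $\tilde I_j\subset\Omega_j^N$ be the $d$-neighborhood of $I_j$. By (\ref{disp}), it carries mass at least $\frac12$ at each time. It therefore contains a point where $u^2+|\w|^2\le CN$. As $|\tilde I_j|\ge2$, it also contains a point where $|\cc|^2\le CN$. Next, $|\tilde I_j|\le C\ell_jN^{1/2}$, so (\ref{Phi}) and the H\"older inequality yield
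$$\int_{\tilde I_j}\frac{dx}\omega\le C\big(|\tilde I_j|+N\big)^{1-\frac1\gamma}|\tilde I_j|^{\frac1\gamma}\le C\ell_jN^{1-\frac1{2\gamma}}.$$
Fix $k$ and set $D(t)=\int_{\Omega_k^{3N}}\omega Q\,dx$. Three blocks cover $\Omega_k^{3N}$, so $\int_0^{t_*}D\,dt\le CN$. Since
$$\Big(\int_{\tilde I_j}|U_x|dx\Big)^2\le CD\int_{\tilde I_j}\frac{dx}\omega\qquad(|j-k|\le2N),$$
we conclude that, for these $j$,
\begin{equation}\label{V}
\sup_{I_j}|U|\le C\ell_j^{\frac12}V,\qquad V^2:=N+N^{1-\frac1{2\gamma}}D,\qquad\int_0^{t_*}V^2dt\le CN^{2-\frac1{2\gamma}}.
\end{equation}

\emph{Step 4. The flux.} Let $\varphi(x)$ be continuous, equal to one on $\Omega_k^N$ and to zero outside $\Omega_k^{2N}$, and affine with $|\varphi'|=1/(N\ell_j)$ on each $I_j$ with $N<|j-k|\le2N$. Write $e_j=\int_{I_j}e\,dx$ and $D_j=\int_{I_j}\omega Q\,dx$. By (\ref{Phi}), $\int_{I_j}|U_x|dx\le CD_j^{1/2}(\ell_j+e_j)^{1/2}$. Thus (\ref{flux}) and (\ref{V}) give
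\begin{align*}
\int|\varphi'||ue-\mathcal F|\,dx&\le\frac{CV}N\sum_{N<|j-k|\le2N}\Big(e_j+e_j^{\frac12}+D_j^{\frac12}(1+e_j)^{\frac12}\Big)\\
&\le CV\big(1+(D/N)^{\frac12}\big).
\end{align*}
The integral of the last expression over $(0,t_*)$ is at most $C_2N^{1-\frac1{4\gamma}}$. Multiplying (\ref{ent}) by $\varphi(\eta(y,t))$ and integrating in $y$, one gets
$$\frac d{dt}\int\varphi e\,dx+\frac12\int\varphi\omega Q\,dx\le C_0\int\varphi e\,dx+\int\varphi'(ue-\mathcal F)\,dx.$$
By the Gr\"onwall inequality, $H(t_*)\le3e^{C_0T}(C_1N+C_2N^{1-\frac1{4\gamma}})$. This proves (\ref{boot}) once $N^{\frac1{4\gamma}}\ge C_2/C_1$.

\emph{Step 5. Conclusion.} Fix such an $N$. By continuity, $H(T)\le KN$, and (\ref{disp}) holds with $t_*=T$. Choose $z_k\in Z_k$. As $\eta$ is increasing in $y$,
$$\eta(I_k,t)\subset[\eta(z_{k-1},t),\eta(z_{k+1},t)]\subset\Omega_{k-1}^N\cup\Omega_{k+1}^N.$$
Hence the bound on $H$ transfers to the Lagrangian cells. Every interval of mass at most one is covered by two cells, and the lemma follows.
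\end{proof}

\begin{lemma}\label{lem-Psi}
One has $|\Psi|\le C$ and $J\ge1/C$ on $\R\times[0,T]$.
\end{lemma}

\begin{proof}
Fix an integer $n_0\ge2\bar\rho d+1$, and let $I=[z_{k-n_0},z_{k+n_0}]\supset I_k$. Then $|I|\ge4d$, so Lemma \ref{lem-e} implies
$$\frac{|I|}2\le\int_IJ\,dy\le\frac{3|I|}2,\qquad\int_IJ(P+B)\,dy\le C\int_IJ(1+e)\,dy\le C|I|.$$
The oscillation of $\Psi(\cdot,t)$ on $I$ is at most $\int_I\rho_0|u-u_0|dy\le C$. Averaging (\ref{J}) over $I$, we find that $\psi(t)=e^{-\Psi(y_k,t)/\lambda}$ satisfies
$$\frac1C\le\psi(t)\le C+C\int_0^t\psi\,dt'.$$
Thus $|\Psi|\le C$ on $I$, and (\ref{J}) gives $J\ge e^{\Psi/\lambda}\ge1/C$.
\end{proof}

\begin{lemma}\label{lem-diss}
One has $|(\sigma,\w_x,\bb_x)|_{2,2}\le C$.
\end{lemma}

\begin{proof}
Take $\Lambda=\bar P+1$ in (\ref{keyL}), so that $S+\Lambda=\sigma+1$. On $\{p\le0\}$, $\omega$ is bounded from below, and hence $\sigma^2+Q_\perp\le C(\omega Q+\Phi)$. On $\{p>0\}$, one has $1+p\le C\Phi$. Therefore (\ref{keyL}) and the Young inequality give
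$$\big(Jp_+e^{-a\Psi}\big)_t\ge Je^{-a\Psi}\mathbf 1_{\{p>0\}}\Big(\frac a4\sigma^2+(\gamma-1)Q_\perp-C\Phi\Big).$$
Integrate over $I_k\times(0,T)$, and use $p_+\le C\Phi$ together with Lemmas \ref{lem-e} and \ref{lem-Psi}.
\end{proof}

The higher order estimates can now be closed by a single sublinear inequality.

\begin{lemma}\label{lem-high}
All the norms in Definition \ref{def}, including the $L^\infty$ norms of $J$, $1/J$, and $P$, are bounded by $C$.
\end{lemma}

\begin{proof}
Denote
\begin{equation}\label{Y}
Y=1+|(g,\ff,\bb_x)|_{\infty,2}^2+|(\sqrt\rho u_t,\sqrt\rho\w_t,\bb_{xx})|_{2,2}^2.
\end{equation}
By Lemmas \ref{lem-e}--\ref{lem-diss} and (\ref{sob}), $\rho\le C$ and $|\cc|_{\infty,2}+|\bb|_{4,\infty}\le C$. Since $|B-\bar B|\le C|\cc|(1+|\cc|)$ and $g=\sigma-(B-\bar B)$, it follows that
\begin{equation}\label{low}
|(g,\ff,B-\bar B)|_{2,2}+|B|_{2,\infty}\le C.
\end{equation}
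Using (\ref{sob}) again, we get
\begin{equation}\label{quarter}
|(g,\ff,S,\w_x,\bb_x)|_{2,\infty}+|\bb|_{\infty,\infty}\le CY^{\frac14}.
\end{equation}
Then (\ref{P}) gives $|P|_{\infty,\infty}\le CY^{1/2}$. As $(P-\bar P)^2\le C(1+P)\Phi$, this implies $|P-\bar P|_{\infty,2}\le CY^{1/4}$. From $\lambda u_x=\sigma+P-\bar P$, one deduces
\begin{gather*}
|u_x|_{2,2}\le CY^{\frac14},\qquad|(u_x,\w_x)|_{\infty,2}\le CY^{\frac12},\\
\lambda|u_x\bb|_{2,2}\le|\sigma|_{2,2}|\bb|_{\infty,\infty}+|P-\bar P|_{\infty,2}|\bb|_{2,\infty}\le CY^{\frac14},
\end{gather*}
and thus $|\bb_t|_{2,2}\le CY^{1/2}$ by the equation for $\bb$.

We now estimate the terms in (\ref{en}), with $\phi$ a mass cutoff. Write $R_1=R_1'+R_1''$ with $R_1''=\gamma\bar Pu_x-\bar{\bb}\cdot\bb_t$. Then $|(R_1'',\bm R_2)|_{2,2}\le CY^{1/2}$ and
$$|R_1'|_{2,1}\le C|(u_x,\w_x,\bb_x)|_{\infty,2}|(\sigma,\w_x,\bb_x,B-\bar B)|_{2,2}+|\cc|_{\infty,2}|\bb_t|_{2,2}\le CY^{\frac12}.$$
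By (\ref{low}) and (\ref{quarter}), $|R\cdot v|_{1,1}\le CY^{3/4}$ in each of the three cases. Similarly,
$$\big|u_x|v|^2\big|_{1,1}\le|u_x|_{\infty,2}|v|_{2,2}|v|_{2,\infty}\le CY^{\frac34}.$$
Since $|\phi_x|\le C\sqrt\rho\le C$, the cutoff terms satisfy $|\phi_xq_t\cdot v|_{1,1}\le CY^{1/2}$. Finally,
\begin{equation}\label{bt}
2\bb_t\cdot\bb_{xx}\ge\nu|\bb_{xx}|^2-C\big(|\w_x|^2+|u_x\bb|^2\big),
\end{equation}
and the last two terms contribute at most $CY^{1/2}$. Integrating (\ref{en}) in time and taking the supremum over the cutoffs, we arrive at $Y\le CY^{3/4}$. Hence $Y\le C$. The upper bound of $J$ follows from $\lambda\ln J=\Psi+\int_0^t(P+B)dt'$.
\end{proof}

Lemmas \ref{lem-high} and \ref{lem-reg} bound $1/J$ and the $H^1$ norms over a period on every finite time interval. Therefore the solution of Lemma \ref{lem-loc} with $J_0\equiv1$ is global.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

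\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1. Approximation.} Choose $r_0>0$ and $m_0\in(0,1]$ with $\int_{-r_0}^{r_0}\rho_0\ge m_0$. Each point $y$ lies in an interval of mass $m_0$ and length at most $|y|+2r_0$. Hence (\ref{data}) implies
\begin{equation}\label{growth}
|u_0(y)|^2+|\w_0(y)|^2\le C(1+|y|),\qquad|\bb_0(y)|\le C.
\end{equation}
Take $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ near zero, and set $\zeta_n=\zeta(\cdot/n)$. For $n\ge r_0$, define on $[-n,n)$
$$\rho_0^n=\rho_0+n^{-2},\qquad(u_0^n,\w_0^n,\bb_0^n-\bar{\bb})=\zeta_n(u_0,\w_0,\bb_0-\bar{\bb}).$$
Let $P_0^n-\bar P$ be a mollification of $\zeta_n(P_0-\bar P)$, supported in $(-n,n)$ and within distance $1/n$ of it in $L^2$. Then $0\le P_0^n\le C$. Extend all these functions with period $2n$.

By (\ref{growth}), the functions $\zeta_n'(u_0,\w_0,\bb_0-\bar{\bb})$ and $n^{-1}\zeta_n(u_0,\w_0)$ are bounded in $L^2(\R)$. An interval of $\rho_0^n$-mass at most one meets at most $2+1/m_0$ periods. So the quantity (\ref{data}), formed with $\rho_0^n$, is bounded uniformly in $n$. By Section \ref{sec2}, there are global periodic solutions $(J^n,u^n,\w^n,\bb^n,P^n)$, and they satisfy Lemma \ref{lem-high} uniformly in $n$.

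\emph{Step 2. Compactness.} Fix $T$ and a bounded interval $I\supset(-r_0,r_0)$. Its $\rho_0^n$-mass is bounded in $n$. The functions $u^n,\w^n,\bb^n$ are bounded in $L^\infty(0,T;H^1(I))$, and $\bb_t^n$ is bounded in $L^2(I\times(0,T))$. Along a subsequence, $(u^n,\w^n)$ converges weakly-$*$ and $\bb^n$ converges uniformly.

Let $v$ be one of $g^n,\ff^n,\bb_x^n$, all of which are bounded in $L^2(0,T;H^1(I))$. Integrate (\ref{tri}) over $(t,t+h)$, and test with $\phi^2(v^h-v)$, where $\phi$ is a mass cutoff for $\rho_0^n$. On $\operatorname{supp}\phi\times(0,T-h)$, the increments of $\sqrt{\rho_0^n}u^n$, $\sqrt{\rho_0^n}\w^n$, $\bb^n$, and $J^n$ are $O(h)$ in $L^2$. Also $|R|_{2,2}+|v|_{\infty,2}+|v|_{2,\infty}\le C$. Integrating by parts as in Lemma \ref{lem-en}, one obtains
$$\int_0^{T-h}\|v^h-v\|_{L^2(I)}^2dt\le Ch.$$
A family that is bounded in $L^2(0,T;H^1(I))$ and has this property is relatively compact in $L^2(0,T;C(\bar I))$; see \cite[Theorem 5]{Si}. Thus, along a subsequence, $S^n$, $\w_x^n$, and $\bb_x^n$ converge in $L^2(0,T;C(\bar I))$.

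The $P^n$ are uniformly bounded and solve the ordinary differential equation in (\ref{P}). The Gr\"onwall inequality gives
$$\sup_{t\le T}|P^n-P^{n'}|(y,t)\le C|P_0^n-P_0^{n'}|(y)+o(1)\qquad(n,n'\to\infty),$$
uniformly for $y\in I$. Hence $P^n$ converges boundedly in $C([0,T];L^2(I))$, and so does $J^n=\exp\big(\lambda^{-1}\int_0^t(S^n+P^n)dt'\big)$. These convergences, the weak convergence of the time derivatives, and the uniform convergence of $\sqrt{\rho_0^n}$ on $I$ allow us to pass to the limit in (\ref{mhd}) and (\ref{ini}). A diagonal argument in $I$ and $T$ produces a solution on $\R\times(0,\infty)$.

A bounded interval of $\rho_0$-mass at most one has $\rho_0^n$-mass at most two for large $n$. By lower semicontinuity, the limit obeys the bounds of Definition \ref{def} on such intervals. By monotone convergence, it obeys them on the unbounded ones too. The additional regularity follows from Lemma \ref{lem-reg}.

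\emph{Step 3. Uniqueness.} Take two strong solutions with the same data, labeled $1$ and $2$, and denote their difference by $\delta$. Write $U=(u,\w,\bb)$ and $\mathcal N=1+|U_{1y}|+|U_{2y}|$. We use the norms $|\cdot|_{p,q}$ on a short interval $(0,\tau)$ and with the measure $dy$. Set
$$Z=|(\sqrt{\rho_0}\delta u,\sqrt{\rho_0}\delta\w,\delta\bb)|_{\infty,2}+|\delta U_y|_{2,2}.$$
By (\ref{L4}), $|\mathcal N|_{2,\infty}\le C\tau^{1/4}$. Also $|\delta J|_{\infty,2}\le\tau^{1/2}Z$, and $|\delta\bb|_{2,\infty}\le CZ$. From
$$|\delta P_t|\le C\mathcal N\big(|\delta U_y|+|\delta P|\big)+C\mathcal N^2|\delta J|$$
we get $|\delta P|_{\infty,2}\le C\tau^{1/4}Z$ for small $\tau$. Therefore
$$\big(\delta G,\delta\F,\delta(\bb_x)\big)=J_1^{-1}(\lambda\delta u_y,\mu\delta\w_y,\delta\bb_y)+r,$$
where $|r|\le C(\mathcal N|\delta J|+|\delta P|+|\delta\bb|)$, and so $|r|_{2,2}\le C\tau^{1/2}Z$.

The differences satisfy $\rho_0\delta u_t=\delta G_y$, $\rho_0\delta\w_t=\delta\F_y$, and
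$$\big|J_1\delta\bb_t-\nu\big(\delta(\bb_x)\big)_y\big|\le|\delta J||\bb_{2t}|+C\big(|\delta U_y|+\mathcal N|\delta\bb|\big).$$
Test these with $\phi^2\delta u$, $\phi^2\delta\w$, and $\phi^2\delta\bb$, where $\phi$ is a mass cutoff. After integration in time, the terms containing $r$ or $\phi_y$ are bounded by $C\tau^{1/2}Z^2$, since $|\phi_y|\le C\sqrt{\rho_0}$. The same bound holds for the terms $|\delta U_y||\delta\bb|$ and $\mathcal N|\delta\bb|^2$, and
$$\big|\delta J\,\bb_{2t}\cdot\delta\bb\big|_{1,1}\le|\delta J|_{\infty,2}|\bb_{2t}|_{2,2}|\delta\bb|_{2,\infty}\le C\tau^{\frac12}Z^2.$$
The supremum over the cutoffs gives $Z^2\le C\tau^{1/2}Z^2$, so $Z=0$ for small $\tau$. Since $\rho_0\not\equiv0$, the two solutions coincide on $(0,\tau)$. The step $\tau$ depends only on their norms on $(0,T)$, and repeating the argument completes the proof.
\end{proof}

\section{Uniform estimates and proof of Theorem \ref{thm2}}\label{sec4}

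In this section the hypotheses of Theorem \ref{thm2} are in force, and $C$ is independent of time. Now $\Lm=L^2$, $g=G$, $\ff=\F$, $\cc=\bb$, and $\sigma=S$. Subtracting a constant from $\w$, we may assume that $\bar{\w}=0$. Denote
$$E_\perp(t)=\tfrac12\|\sqrt\rho\w\|_2^2+\tfrac12\|\bb\|_2^2,\qquad\Theta=JPe^{-a\Psi}.$$

\begin{lemma}\label{lem-basic}
The energy
\begin{equation}\label{E}
E_0=\frac12\int\rho_0u^2dy+E_\perp(t)+\frac1{\gamma-1}\int JP\,dy
\end{equation}
is conserved, $|\Psi|+1/J\le C$, and $\Theta$ increases in time to a function $\Theta_\infty\in L^1(\R,dy)$. Moreover,
\begin{equation}\label{diss}
\int_0^\infty\!\!\int\big(S^2+PB+Q_\perp\big)dx\,dt\le C.
\end{equation}
\end{lemma}

\begin{proof}
One has $(JP)_t=(\gamma-1)J(u_xS+Q_\perp)\in L^1(\R\times(0,T))$ for every $T$. Adding this identity, divided by $\gamma-1$, to the first identity in Step 1 of Lemma \ref{lem-e} gives (\ref{E}). Since $\Psi(\cdot,t)\in H^1$,
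\begin{equation}\label{Psi}
\Psi(y,t)=\int_{-\infty}^y\rho_0(u-u_0)\,dy',\qquad\Psi(\pm\infty,t)=0.
\end{equation}
Hence $|\Psi|\le2\sqrt{2ME_0}$, and (\ref{J}) bounds $1/J$. The remaining assertions follow from (\ref{key}), because $\int\Theta\,dy\le C$ by (\ref{E}).
\end{proof}

\begin{lemma}\label{lem-unif}
The estimate in Theorem \ref{thm2}(i) holds, and
\begin{equation}\label{supint}
\int_0^\infty\|(S,\w_x,\bb_x,\bb)\|_\infty^2dt\le C.
\end{equation}
Each of $\|G\|_2^2$, $\|\bb_x\|_2^2$, and $\|\F\|_2^2+\beta^2\|\sqrt\rho\w\|_2^2$ agrees for a.e.\ $t$ with a function that has a limit as $t\to\infty$.
\end{lemma}

\begin{proof}
For $T\ge1$, define $Y$ by (\ref{Y}) with $\|\cdot\|_{p,q}$ in place of $|\cdot|_{p,q}$. It is finite by Theorem \ref{thm1}, which also bounds the solution on $(0,1)$. We use Lemma \ref{lem-basic} throughout.

As $\|v\|_\infty^2\le2\|v\|_2\|v_x\|_2$ and $\mu\w_{xx}=\rho\w_t-\beta\bb_x$, one has
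$$\|B\|_{2,\infty}\le C,\qquad\|\bb\|_{\infty,\infty}+\|(\w_x,\bb_x)\|_{2,\infty}\le CY^{\frac14}.$$
Averaging $G=S-B$ over an $x$-interval of length $\ell$ gives
$$\|G\|_\infty\le\|B\|_\infty+\ell^{-\frac12}\|S\|_2+\ell^{\frac12}\|G_x\|_2.$$
Optimizing in $\ell$, we get $\|(G,S)\|_{2,\infty}\le CY^{1/4}$. The finite mass gives $\|\F\|_\infty\le M^{1/2}\|\sqrt\rho\w_t\|_2$. Since $\beta\bb=\F-\mu\w_x$, it follows that
$$\|\bb\|_{2,\infty}+\|B\|_{2,2}\le CY^{\frac12}.$$
By (\ref{P}), $\|P\|_{\infty,\infty}\le CY^{1/2}$. Consequently, $\|(u_x,\w_x)\|_{\infty,2}\le CY^{1/2}$ and
$$\|u_x\bb\|_{2,2}\le C\|S\|_{2,2}\|\bb\|_{\infty,\infty}+C\|P\|_{\infty,\infty}^{\frac12}\|PB\|_{1,1}^{\frac12}\le CY^{\frac14}.$$
Thus $\|\bb_t\|_{2,2}\le CY^{1/2}$.

Now take $\phi\equiv1$ in (\ref{en}). Note that $-\lambda u_x\le|S|$ and $\bm R_2=\beta(\beta\w_x+\nu\bb_{xx})$. Using (\ref{bt}) and integrating by parts in $\int\bm R_2\cdot\F\,dx$, we obtain
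\begin{align*}
&\frac d{dt}\|G\|_2^2+2\lambda\|\sqrt\rho u_t\|_2^2\le C\|(u_xS,Q_\perp,u_xB,\bb\cdot\bb_t)\|_1\|G\|_\infty,\\
&\frac d{dt}\|\bb_x\|_2^2+\nu\|\bb_{xx}\|_2^2\le C\|(\w_x,u_x\bb)\|_2^2+C\|S\|_2\|\bb_x\|_2\|\bb_x\|_\infty,\\
&\frac d{dt}\big(\|\F\|_2^2+\beta^2\|\sqrt\rho\w\|_2^2\big)+2\mu\|\sqrt\rho\w_t\|_2^2\\
&\qquad\le C\|\sqrt\rho\w_t\|_2\|\bb_x\|_2+C\|S\|_2\big(\|\w_x\|_2\|\w_x\|_\infty+\|B\|_2\big).
\end{align*}
The preceding bounds give $\|(u_xS,Q_\perp,u_xB,\bb\cdot\bb_t)\|_{2,1}\le CY^{1/2}$, and the integral of each right-hand side over $(0,T)$ is at most $CY^{3/4}$. Hence $Y\le C$, uniformly in $T$. This proves Theorem \ref{thm2}(i) and (\ref{supint}). It also shows that the three right-hand sides are integrable on $(0,\infty)$, which gives the three limits.
\end{proof}

By Lemmas \ref{lem-basic} and \ref{lem-unif}, the function
$$\mathcal D(t)=\|(G,S,\w_x,\bb_x,\sqrt\rho\w_t)\|_2^2$$
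is integrable on $(0,\infty)$. We can therefore choose $t_n\to\infty$, outside the exceptional null sets, such that
\begin{equation}\label{tn}
t_n\mathcal D(t_n)\to0.
\end{equation}

\begin{lemma}\label{lem-perp}
One has $E_\perp(t_n)\to0$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of pairs $(\W,\A)$ of $\R^2$-valued functions of $y$ such that $\W_y=\rho_0\bm\xi$ and $\W$, $\sqrt{\rho_0}\bm\xi$, $\A_y$, $\sqrt{\rho_0}\A$ belong to $L^2$. For $\tau\ge1$, set
$$\mathcal L(t;\W,\A)=\int\Big(\rho_0|\w-\bm\xi|^2+J\Big|\bb-\frac{\A_y}J\Big|^2+\frac{J|\W|^2+\rho_0|\A|^2}{\tau^2}\Big)dy,$$
and let $L_\tau(t)\le2E_0$ be its minimum. This measures the low frequency part of $E_\perp$.

\emph{Step 1. The minimizer.} Let $(\W,\A)$ be the minimizer at time $t$, and put $\bm r=\w-\bm\xi$ and $\bm q=\bb-\A_y/J$. For every admissible pair $(\hat{\W},\hat{\A})$,
\begin{equation}\label{EL}
\int\bm r\cdot\hat{\W}_y\,dy=\frac1{\tau^2}\int J\W\cdot\hat{\W}\,dy,\qquad\int\bm q\cdot\hat{\A}_y\,dy=\frac1{\tau^2}\int\rho_0\A\cdot\hat{\A}\,dy.
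\end{equation}
In particular, $\bm q_y=-\tau^{-2}\rho_0\A$. Since the mass is finite, this yields
\begin{equation}\label{minb}
\|(\W,\sqrt\rho\A)\|_2\le C\tau,\qquad\|\W\|_\infty+\|(\bm q,\A_x)\|_2\le C,\qquad\|\bm q\|_\infty\le\frac C\tau.
\end{equation}
Taking $\hat{\W}=\bm q$ in (\ref{EL}) gives $\int(J\W\cdot\bm q+\rho_0\A\cdot\bm r)dy=0$. Therefore
\begin{equation}\label{cancel}
\int(J\W\cdot\bb+\rho_0\A\cdot\w)\,dy=\int(\W\cdot\A)_y\,dy=0.
\end{equation}

\emph{Step 2. Growth of $L_\tau$.} For a fixed pair, $\mathcal L$ is absolutely continuous in $t$, and $\partial_t\mathcal L$ is a quadratic polynomial in the pair with locally integrable coefficients. By separability, the exceptional set of times can be taken independent of the pair. The minimizers are bounded on bounded time intervals, so $L_\tau$ is locally absolutely continuous. As $\mathcal L(\cdot\,;\W(t),\A(t))-L_\tau$ attains its minimum at $t$, one has, for a.e.\ $t$,
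$$\frac12L_\tau'=\int\big(\rho_0\bm r\cdot\w_t+\bm q\cdot(J\bb)_t\big)dy-\frac12\int u_x|\bm q|^2dx+\frac1{2\tau^2}\int u_x|\W|^2dx.$$
Recall that $\rho_0\w_t=\F_y$ and $(J\bb)_t=(\beta\w+\nu\bb_x)_y$. Take $\hat{\W}=\F$ and $\hat{\A}=\beta\w+\nu\bb_x$ in (\ref{EL}). By (\ref{cancel}), the first integral above equals
$$\frac1{\tau^2}\int\big(\mu\W\cdot\w_x+\nu\rho\A\cdot\bb_x\big)dx.$$
Since $-|S|\le\lambda u_x\le|S|+P$ and $\|P\|_1\le C$, it follows from (\ref{minb}) that $L_\tau'\le C\tau^{-1}\mathcal D^{1/2}+C\tau^{-2}$. Hence
\begin{equation}\label{Lt}
L_\tau(t)\le L_\tau(0)+C\Big(\frac{\sqrt t}\tau+\frac t{\tau^2}\Big).
\end{equation}
Moreover, $L_\tau(0)\to0$ as $\tau\to\infty$. Indeed, $\int\rho_0\w_0dy=0$, so $\w_0$ is a limit in $L^2(\rho_0dy)$ of compactly supported functions $\bm\xi$ with $\int\rho_0\bm\xi\,dy=0$, and for these $\W$ has compact support. Also, $\bb_0$ is a limit in $L^2$ of derivatives of test functions.

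\emph{Step 3. Conclusion.} Using $\beta\bb=\F-\mu\w_x$ and integrating by parts, we have
\begin{align*}
\|\sqrt\rho\w\|_2^2&=\int(\rho\w\cdot\bm r-\w_x\cdot\W)\,dx,\\
\|\bb\|_2^2&=\int\bb\cdot\bm q\,dx-\frac1\beta\int(\rho\w_t\cdot\A+\mu\w_x\cdot\A_x)\,dx.
\end{align*}
By (\ref{minb}), $E_\perp\le CL_\tau^{1/2}+C\tau\mathcal D^{1/2}$. In view of (\ref{tn}), there are $\tau_n$ with $t_n/\tau_n^2\to0$ and $\tau_n^2\mathcal D(t_n)\to0$. Taking $t=t_n$ and $\tau=\tau_n$, and using (\ref{Lt}), proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) is contained in Lemma \ref{lem-unif}.

\emph{Step 1. The limit along $t_n$.} After passing to a subsequence, $u(t_n)\rightharpoonup u_\infty$ in $L^2(\rho_0dy)$. By (\ref{Psi}), $\Psi(t_n)$ converges pointwise and boundedly to
$$\Psi_\infty=\int_{-\infty}^y\rho_0(u_\infty-u_0)\,dy',\qquad\Psi_\infty(\pm\infty)=0.$$
Hence $JP(t_n)\to\Pi:=\Theta_\infty e^{a\Psi_\infty}$ in $L^1(\R,dy)$. For a bounded interval $I$, (\ref{J}) and (\ref{E}) give $\int_IJ\,dy\le C(|I|+t)$. Thus, by (\ref{tn}),
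$$\int_IJ|S|(t_n)\,dy\le C(|I|+t_n)^{\frac12}\mathcal D(t_n)^{\frac12}\to0.$$
As $\lambda u_y=JS+JP$, we get $\lambda u_y(t_n)\to\Pi$ in $L^1_{\rm loc}$. So $u_\infty$ has an absolutely continuous representative on $\R$ with $\lambda u_\infty'=\Pi$. This representative is bounded and nondecreasing.

To see that the convergence is strong, note that
$$\frac d{dt}\|\Psi\|_2^2=\int(2G\Psi+u_x\Psi^2)\,dx\le C\mathcal D^{\frac12}\|\Psi\|_2+C,$$
whence $\|\Psi\|_2^2\le Ct$. Therefore, at $t=t_n$,
$$\int\rho_0u(u-u_0)\,dy=-\frac1\lambda\int(S+P)\Psi\,dx\longrightarrow-\int u_\infty'\Psi_\infty dy=\int\rho_0u_\infty(u_\infty-u_0)\,dy.$$
This shows that $\int\rho_0u^2(t_n)dy\to\int\rho_0u_\infty^2dy$. By Lemma \ref{lem-perp} and (\ref{E}),
\begin{equation}\label{Einf}
E_0=\frac12\int\rho_0u_\infty^2dy+\frac1{\gamma-1}\int\Pi\,dy.
\end{equation}

\emph{Step 2. Convergence for all times.} Let $X=a(\Psi-\Psi_\infty)$. Integration by parts gives
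$$\int\rho_0u_\infty(u-u_\infty)\,dy=-\frac1{\gamma-1}\int\Pi X\,dy.$$
Subtracting (\ref{Einf}) from (\ref{E}), we obtain
\begin{multline*}
\frac12\int\rho_0(u-u_\infty)^2dy+E_\perp(t)+\frac1{\gamma-1}\int\Pi\big(e^X-1-X\big)dy\\
=\frac1{\gamma-1}\int(\Theta_\infty-\Theta)e^{a\Psi}dy.
\end{multline*}
Each term on the left is nonnegative, and the right-hand side tends to zero. Hence $\|\sqrt\rho(u-u_\infty)\|_2\to0$ and $E_\perp\to0$. By (\ref{Psi}), $\Psi\to\Psi_\infty$ uniformly, and so $JP\to\lambda u_\infty'$ in $L^1$ and a.e.

The three limits in Lemma \ref{lem-unif} vanish, as one sees along $t_n$. By weak continuity in time, $\|(G,\F,\bb_x)\|_2\to0$, and thus $\|\w_x\|_2+\|\bb\|_\infty\to0$. Comparison in (\ref{P}) gives, for $t>t_0$,
$$\|P(t)\|_\infty\le\frac{2\lambda}{t-t_0}+C\int_{t_0}^\infty\|(S,\w_x,\bb_x)\|_\infty^2dt'.$$
So $\|P\|_\infty\to0$ by (\ref{supint}). Since $\|(P,B)\|_1\le C$, also $\|u_x\|_2\to0$. This proves (ii).

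\emph{Step 3. Asymptotics along particle paths.} Fix $y$ with $\Theta_\infty(y)<\infty$. By (\ref{supint}), $\int_0^\infty\|B\|_\infty dt<\infty$, so (\ref{J}) and the Gr\"onwall inequality give $J\le C(1+t\Theta_\infty(y))$. Then $t^{-1}\int_0^tJB\,dt'\to0$ by dominated convergence. Dividing (\ref{J}) by $t$ and using $\Psi\to\Psi_\infty$ and $JP\to\Pi$, we find
$$\frac{J(y,t)}t\to\frac{\Pi(y)}\lambda=u_\infty'(y).$$
If $\Theta_\infty(y)=0$, then $P(y,\cdot)\equiv0$, because $\Theta$ is nonnegative and nondecreasing. Otherwise $u_\infty'(y)>0$, and $tP=JP/(J/t)\to\lambda$. This proves (iii).
\end{proof}

\end{document}
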